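# Quasi-Periodic Solutions of the Resonant Schrödinger Equation by Translation of Approximate Eigenvectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of W.-M. Wang's existence theorem for quasi-periodic solutions of the Schrödinger equation with nonlinearity $|u|^{2p}u$ on $\mathbb T^d$, for all $p$ and $d$. It needs no multiscale analysis, semi-algebraic geometry or Töplitz–Lipschitz calculus. Non-degeneracy comes from one congruence. The infinitely many small divisor conditions are reduced to finitely many by translating approximate eigenvectors.

**Contents**

1. Introduction and statement of the theorem
2. The first step: clusters and blocks
3. The Newton scheme
4. Proof of Theorem 1
5. Affinely independent wave vectors

## 1. Introduction and statement of the theorem

Let $p,d\ge1$ be integers. Our subject is the equation
$$i\partial_tu=-\Delta u+|u|^{2p}u,\qquad x\in\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d.\tag{1.1}$$
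Fix distinct $j_1,\dots,j_b\in\mathbb Z^d$ and put $\omega^{(0)}=(|j_k|^2)_{k=1}^b$. The aim is to continue the linear solution $u^{(0)}=\sum_k a_ke^{i(j_k\cdot x-|j_k|^2t)}$ to a solution of (1.1).

For $n\in\mathbb Z^b$ write
$$|n|=\sum|n_k|,\qquad \sigma(n)=\sum n_k,\qquad Jn=\sum n_kj_k .$$
Translation and phase invariance suggest the form
$$u(t,x)=\sum_{\sigma(n)=1}\hat u(n)\,e^{i(Jn\cdot x-n\cdot\omega t)}.\tag{1.2}$$
The modes of $u$ and $\bar u$ then fill $\Lambda=\{n:\sigma(n)=\pm1\}$. On $\Lambda$ define the odd, integer valued function
$$E(n)=\sigma(n)|Jn|^2-n\cdot\omega^{(0)} .$$
The characteristic set $\mathcal C=\{E=0\}$ contains $\mathcal S=\{\pm e_1,\dots,\pm e_b\}$. Join $n,n'\in\Lambda$ by an edge if $E(n)=E(n')$ and $|n-n'|\le2p$, and call the connected components *clusters*. The hypotheses are:

**(i)** *Non-intersection.* $\mathcal C\cap\{|n|\le 2p+1\}=\mathcal S$.

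**(ii)** *No spirals.* The map $n\mapsto(\sigma(n),Jn)$ is injective on each cluster.

**Theorem 1.** *Assume (i) and (ii). For each $\epsilon\in(0,1)$ there are $\delta_0,C_\epsilon>0$ with the following property. If $0<\delta<\delta_0$, there is a Cantor set $\mathcal G\subset(0,\delta]^b$ with $\operatorname{meas}\mathcal G\ge(1-\epsilon)\delta^b$ such that, for every $a\in\mathcal G$, equation (1.1) has a solution of the form (1.2) with*
$$u=\sum_{k=1}^b a_ke^{i(j_k\cdot x-\omega_kt)}+\tilde u,\qquad \sum_n|\hat{\tilde u}(n)|e^{|n|}\le C_\epsilon\delta^{2p+1}.$$
*The frequencies are rationally independent, and $\omega_k=|j_k|^2+\Omega_k(a)=|j_k|^2+O(\delta^{2p})$, where $\Omega_k$ is the polynomial (2.3).*

*Remark 1.* This contains Theorem 1 of [W1], where our $n$ appears as $(-n,Jn)\in\mathbb Z^{b+d}$. The Fourier supports of $|u^{(0)}|^{2p}u^{(0)}$ and its conjugate make up $\Lambda\cap\{|n|\le2p+1\}$, so Wang's first condition implies (i).

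Her second condition excludes the points $(n,0)$, $n\ne0$, from the supports of certain products. Among these are all powers of a restriction of $|u^{(0)}|^{2p}$ which has nonnegative coefficients and contains every mode $(e_l-e_k,\,j_k-j_l)$. As printed, the condition therefore makes $(\sigma,J)$ injective on all of $\mathbb Z^b$, which implies (ii).

The proofs and applications in [W1] use a weaker reading: no resonant path returns to the same spatial mode and sign with a different $n$. This is applied on the characteristic set in Lemma 2.1 there, and on every level set in Lemma 4.1. Our (ii) is this weaker condition, restricted to $\Lambda$. It holds, for example, when the vectors $(1,j_k,|j_k|^2)$ are linearly independent.

*Remark 2.* The estimate $\omega_k=|j_k|^2+O(\delta^{2p+1})$ in [W1] is a misprint, as the plane wave with frequency $|j|^2+a^{2p}$ shows. The exponent $2p$ agrees with (2.13) of that paper and with [W2].

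*Earlier work and a sketch of the proof.*

Two routes to results of this kind are known. Wang [W1, W2] carries out the first Newton steps and then invokes Bourgain's multiscale theory of Green's functions [B2, Chapter 19], which grew out of [CW, B1]. Procesi and Procesi [PP1–3] construct, for generic $j_k$, a Birkhoff normal form with bounded blocks and run a Hamiltonian KAM iteration. That route requires infinitely many second Melnikov conditions at each step. To verify them, an asymptotic structure is carried through the whole iteration: the quasi-Töplitz property of [PX], a variant of the Töplitz–Lipschitz property of [EK].

We also block diagonalize the linearized operator, but we carry no such structure. Suppose that two blocks, arbitrarily far from the origin, have nearly equal eigenvalues. Undoing the conjugation gives two localized approximate eigenvectors of the *original* operator, which is exactly a diagonal plus a convolution. We translate both to one of finitely many model sites and conjugate again. This produces a resonance between two blocks from a finite list (Lemma 4.3), and only these need a measure estimate.

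The other point is non-degeneracy. The block determinants must not vanish identically in $a$. This is asserted in [W1], and obtained under further hypotheses in [W2, PP3]. Lemma 2.2 proves it by reduction modulo a prime and convexity.

Several ingredients are borrowed:

- The use of (1.2) is standard; see [PX, HLMP].
- Lemma 2.1 is a qualitative form of Bourgain's separation argument, combined with (ii) as in [W1].
- Reduction modulo a prime factor of $p+1$ is the device of [PP1] for the twist condition.
- Grouping equal eigenvalues into blocks, at the price of more derivatives in the parameter, follows [PP3].
- Inverting the linearized operator by conjugation within a Newton scheme is as in [BBM].
- The thresholds in Lemma 4.2 are akin to those in [EK, PX].

The proof below relies on no result of these papers. It does use translation invariance, and so does not reach the $x$-dependent perturbations of (1.1) allowed in [W2].

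## 2. The first step: clusters and blocks

Replace $a$ by $\delta a$ with $a\in(0,1)^b$. Set
$$\mu=\delta^{2p},\qquad\omega=\omega^{(0)}+\mu\Omega,\qquad \hat u=\delta w .$$
We take $w$ real and even on $\Lambda$, and zero elsewhere, so that its part on $\{\sigma=-1\}$ represents $\bar u$. Then (1.1) becomes the following equation on $\Lambda$:
$$F(w):=Dw+\tbinom{2p+1}{p}^{-1}\sigma\, w^{*(2p+1)}=0,\qquad D(n)=\frac{E(n)}\mu-n\cdot\Omega.\tag{2.1}$$
Here $\sigma$, $E$ and $D$ act by multiplication. The map $F$ sends even vectors to odd ones. Its derivative is
$$F'(w)=D+A(w),\qquad A(w)(n,n')=(2p+1)\tbinom{2p+1}{p}^{-1}\sigma(n)\,w^{*2p}(n-n').\tag{2.2}$$
In particular, *$A(w)$ commutes with translation by any $t\in\mathbb Z^b$ with $\sigma(t)=0$.*

For vectors and matrices we use the norms
$$\|w\|_s=\sum_n|w(n)|e^{s|n|},\qquad\|Q\|_s=\sup_{n'}\sum_n|Q(n,n')|e^{s|n-n'|},\qquad 0\le s\le2,$$
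and write $\|\cdot\|=\|\cdot\|_0$. They are submultiplicative, so $w\mapsto A(w)$ is bounded and Lipschitz on bounded sets. Only diagonal or block diagonal matrices will be unbounded. They grow polynomially, so all products below converge absolutely.

Let $w_a$ equal $a_k$ at $\pm e_k$ and vanish elsewhere. Then $F(w_a)=0$ on $\mathcal S$ precisely when $\Omega=\Omega(a)$, where, in multinomial notation,
$$\Omega_k(a)=\sum_{|\beta|=p}\binom{p+1}{\beta+e_k}\binom p\beta a^{2\beta}.\tag{2.3}$$
We impose this relation from now on. By (i), $F(w_a)$ then vanishes on all of $\mathcal C$, and $\mathcal S$ is a cluster.

The entries of $A(w_a)$ are $\sigma(n)c(n-n')$, where $c$ is even and
$$c(m)=\begin{cases}(p+1)\sum_{\alpha-\beta=m}\binom p\alpha\binom p\beta a^{\alpha+\beta},&\sigma(m)=0,\\[4pt] p\sum_{\alpha-\beta=m}\binom{p+1}\alpha\binom{p-1}\beta a^{\alpha+\beta},&\sigma(m)=2.\end{cases}\tag{2.4}$$
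Split
$$F'(w_a)=E/\mu+M+A',$$
where $A'$ consists of the entries with $E(n)\ne E(n')$. Since $c(m)=0$ for $|m|>2p$, we have $M=\bigoplus_SM_S$, a sum over clusters, with
$$M_S(n,n')=-n\cdot\Omega\,\delta_{nn'}+\sigma(n)c(n-n').$$

**Lemma 2.1.** *The clusters have uniformly bounded diameter.*

*Proof.* Let $y_0,y_1,\dots$ be the images under $J$ of the vertices of a self-avoiding path, and put $h_i=y_{i+1}-y_i$. By (ii), no value occurs more than twice among the $y_i$. The steps $h_i$ lie in a fixed finite set. Since $E$ is constant along the path, $\big||y_{i+1}|^2-|y_i|^2\big|\le C$.

We bound the length by induction on the dimension $r$ of the span $V$ of the steps. If $r=0$, there is at most one step. Suppose that paths of smaller dimension have fewer than $L$ steps. Then any $L$ consecutive steps $h_i,\dots,h_{i+L-1}$ span $V$. Each has bounded inner product with $y_i$, because
$$2y_l\cdot h_l=|y_{l+1}|^2-|y_l|^2-|h_l|^2,\qquad |y_l-y_i|\le CL .$$
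So the orthogonal projection of $y_i$ on $V$ is bounded. Its projection on $V^\perp$ does not depend on $i$. Hence all but the last $L$ of the $y_i$ lie in a ball of bounded radius, and their number is bounded. $\square$

**Lemma 2.2.** *For almost every $a\in(0,1)^b$:*

(a) *$\det(\partial\Omega/\partial a)\ne0$, and $n\cdot\Omega\neq0$ for all $n\in\mathbb Z^b\setminus\{0\}$;*

(b) *$M_{\mathcal S}$ annihilates the odd vectors and maps the even vectors bijectively onto the odd ones;*

(c) *$M_S$ is invertible for every other cluster $S\subset\mathcal C$.*

*Proof.* It suffices to show that certain polynomials in $a$, countably many, are nonzero. Choose a prime dividing $p+1$, and write $p+1=rh$, where $r$ is a power of that prime and $h$ is prime to it. Congruences are modulo this prime. The *order* of an integer polynomial is the lowest total degree in $a_2,\dots,a_b$ among the monomials surviving reduction, or $\infty$ if there are none. Orders add under multiplication.

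Since $(\sum z_k)^{p+1}\equiv(\sum z_k^r)^h$, we have $\binom{p+1}\alpha\equiv0$ unless $r$ divides every $\alpha_k$. Also $h\binom p{r-1}=\binom{p+1}r\equiv h$. With $\xi_k=a_k^2$, formula (2.3) gives
$$\Omega_1\equiv\xi_1^p+\cdots,\qquad\Omega_k\equiv h\,\xi_1^{p+1-r}\xi_k^{r-1}+\cdots\quad(k\ge2),\tag{2.5}$$
where the dots have higher order.

(a) In $\partial\Omega/\partial\xi$, the $(1,1)$ entry has order $0$. In every other row, the diagonal entry has strictly lower order than the rest. So the determinant is a nonzero polynomial. It follows that $n\cdot\Omega$ is a nonzero polynomial for $n\neq0$.

(b) The Leibniz rule gives $F'(w)(n_kw)=n_kF(w)$. Hence $M_{\mathcal S}$ annihilates the vectors $n_kw_a$, which span the odd vectors on $\mathcal S$. Differentiating $F(w_a)|_{\mathcal S}=0$ in $a_l$ gives
$$(M_{\mathcal S}\,\partial_{a_l}w_a)(\pm e_k)=\pm a_k\,\partial_{a_l}\Omega_k .$$
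Now use (a).

(c) Suppose first that $S$ contains a point $n$ with $\sigma(n)=1$ and $Jn=j_k$ for some $k$. Then $t=n-e_k$ satisfies $\sigma(t)=0$, $Jt=0$ and $t\cdot\omega^{(0)}=0$. Translation by $t$ preserves $E$, so $S=\mathcal S+t$ with $t\ne0$. Thus $M_S=M_{\mathcal S}-t\cdot\Omega$, which is invertible because $M_{\mathcal S}^2=0$.

Suppose now that $S$ contains no such point. We claim that the diagonal entries of $M_S$ have order at most $2r-2$, and the others have order at least $2r-1$. The diagonal product is then the only term of lowest order in $\det M_S$, which proves (c).

By (2.4), $c(m)\equiv0$ when $\sigma(m)=0$. So the diagonal entries reduce to $-n\cdot\Omega$. As $\sigma(n)=\pm1$, some $n_k\not\equiv0$, and (2.5) gives order $0$ or $2r-2$.

It remains to consider $c(m)$ for $m=n-n'$, where $n,n'\in S$ and $\sigma(n)=1=-\sigma(n')$. From $E(n)=E(n')=0$ we get, for every $k$,
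$$\sum_lm_l|j_l-j_k|^2=|Jn-j_k|^2+|Jn'+j_k|^2>0.$$
Therefore $m$ has at least two positive coordinates. In a surviving term $a^{\alpha+\beta}$ of $c(m)$, we have $\alpha_l\ge r$ whenever $m_l>0$. If $m_1\le0$, this gives $\sum_{l\ge2}\alpha_l\ge2r$. If $m_1\ge1$, then $\sum_{l\ge2}\alpha_l\ge r$ and
$$\sum_{l\ge2}\beta_l=\sum_{l\ge2}\alpha_l-(2-m_1)\ge r-1.$$
In both cases the order is at least $2r-1$. $\square$

Fix a point $a_*$ as in Lemma 2.2 and put $\Omega_*=\Omega(a_*)$. By (a), we may use $\Omega$ as the parameter, in a small complex ball $\mathcal O$ about $\Omega_*$. *From now on constants may depend on $p$, the $j_k$ and $a_*$. They do not depend on $\mu$, on the location in $\Lambda$, or on the step of the iteration.* We always take $\mu$ sufficiently small.

*The blocks.*

A *label* is a pair $\alpha=(\theta,\lambda)$ such that $\lambda$ is an eigenvalue of $M_S(\Omega_*)$ for some cluster $S\subset\{E=\theta\}$. Let $\Pi_\alpha$ be the sum, over all such $S$, of the spectral projections at $\lambda$. Its range $V_\alpha$ is a *block*. Choose a point $n_\alpha$ in one of these clusters.

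By Lemma 2.1, clusters have finitely many shapes up to translations $t$ with $\sigma(t)=0$. Such a translation changes $M_S$ by the scalar $-t\cdot\Omega$. So for $n\in S$ and $\lambda\in\operatorname{spec}M_S(\Omega_*)$, the number $\lambda+n\cdot\Omega_*$ lies in a fixed finite set. Since $n\mapsto n\cdot\Omega_*$ is injective, all clusters contributing to $\Pi_\alpha$ lie within distance $C$ of $n_\alpha$.

The $\Pi_\alpha$ are thus complementary projections of bounded norm and rank, and $\alpha\mapsto n_\alpha$ is boundedly many-to-one. Consequently
$$\|w\|_s\asymp\sum_\alpha\|\Pi_\alpha w\|e^{s|n_\alpha|},\qquad\|Q\|_s\asymp\sup_\beta\sum_\alpha\|\Pi_\alpha Q\Pi_\beta\|e^{s|n_\alpha-n_\beta|}.\tag{2.6}$$
The $\Pi_\alpha$ do not depend on $\Omega$ or $\mu$. They are permuted by complex conjugation and by the reflection $n\mapsto-n$. By Lemma 2.2, the block with label $0:=(0,0)$ is $V_0=\mathbb C^{\mathcal S}$.

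A triple $(w,\Phi,H)$, consisting of a vector and two matrices, is *admissible* if:

- it is holomorphic in $\Omega$, and real for real $\Omega$;
- $w$ is even, $\Phi$ commutes with the reflection, and $H$ anticommutes with it;
- $H$ commutes with every $\Pi_\alpha$.

We write the restriction of $H$ to $V_\alpha$ as
$$H_\alpha=D(n_\alpha)+K_\alpha .$$

**Proposition 2.3.** *If $\mathcal O$ is small enough, there is an admissible triple $(w,\Phi,H)$ on $\mathcal O$ with $\|\Phi^{\pm1}\|_2\le C$ and*
$$\|w-w_a\|_2\le C\mu,\qquad\|F(w)\|_2\le C\mu^2,\qquad\|F'(w)\Phi-\Phi H\|_2\le C\mu .$$
*The $K_\alpha$ are uniformly bounded and independent of $\mu$. On $V_0$ we have $H=M_{\mathcal S}$. At $\Omega_*$, the only eigenvalue of $H_{(\theta,\lambda)}$ is $\theta/\mu+\lambda$.*

*Proof.* Write $F(w)=Ew/\mu+f(w)$. We take $w=w_a+\mu v+\mu^2v'$, where $v,v'$ are even, finitely supported, and solve
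$$Ev=-f(w_a),\qquad Ev'=-f'(w_a)v.$$
These equations give $F(w)=O(\mu^2)$. The first is solvable because $f(w_a)=0$ on $\mathcal C$, and it leaves $v|_{\mathcal C}$ free. The compression of $f'(w_a)$ to $\mathcal C$ is $M$. So by Lemma 2.2(b, c), applied to finitely many clusters, we can choose $v|_{\mathcal C}$ to make $f'(w_a)v$ vanish on $\mathcal C$. The second equation is then solvable, with $v'|_{\mathcal C}=0$.

Next let $X(n,n')=A'(n,n')/(E(n')-E(n))$ when $E(n)\ne E(n')$, and $X(n,n')=0$ otherwise. Then $[E,X]=-A'$, so
$$F'(w_a)(I+\mu X)-(I+\mu X)(E/\mu+M)=\mu\big([M,X]+A'X\big).$$
This is $O(\mu)$, since $X$ has finite range and the unbounded part of $M$ is linear in $n$.

Finally, on each cluster let $\pi_\lambda(\Omega)$ be the Riesz projection of $M_S(\Omega)$ for the eigenvalues issuing from $\lambda\in\operatorname{spec}M_S(\Omega_*)$. Put $P=\sum_\lambda\pi_\lambda(\Omega)\pi_\lambda(\Omega_*)$ on that cluster. There are finitely many shapes, so $P$ is uniformly close to $I$ on a small ball. Since $\pi_\lambda(\Omega)P=P\pi_\lambda(\Omega_*)$, the matrix $P^{-1}MP$ commutes with all $\Pi_\alpha$. Take
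$$\Phi=(I+\mu X)P,\qquad H=E/\mu+P^{-1}MP .$$
All these formulas respect reflection and complex conjugation, and $P=I$ on $\mathcal S$. $\square$

Shrinking $\mathcal O$, we may assume that $M_{\mathcal S}$, as a map from even to odd vectors, has bounded inverse throughout $\mathcal O$.

## 3. The Newton scheme

To treat the first and second Melnikov conditions together, add a dummy index $\varnothing$, with $V_\varnothing=\mathbb C$, $n_\varnothing=0$ and $H_\varnothing=D(n_\varnothing)=0$. By a *pair* we mean either two distinct labels $(\alpha,\beta)$, or $(\alpha,\varnothing)$ with $\alpha\ne0$. Its *length* is $|n_\alpha-n_\beta|$, and its *gap* is $\operatorname{dist}(\operatorname{spec}H_\alpha,\operatorname{spec}H_\beta)$.

The gap is the distance from $0$ to the spectrum of the operator
$$L_{\alpha\beta}:Y\mapsto H_\alpha Y-YH_\beta\quad\text{on }\operatorname{Hom}(V_\beta,V_\alpha).$$
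We write $L_{\alpha\beta}=D(n_\alpha)-D(n_\beta)+K_{\alpha\beta}$. Its dimension is at most $q:=\max_\alpha(\dim V_\alpha)^2$.

If $L$ is a scalar plus a bounded matrix of dimension at most $q$, and $0<\gamma\le1$, then
$$\operatorname{dist}(0,\operatorname{spec}L)\ge\gamma\quad\Longrightarrow\quad\|L^{-1}\|\le C\gamma^{-q}.\tag{3.1}$$
This follows from a Neumann series if the scalar is large, and from Cramer's rule otherwise.

Set $B=q^2(b+1)(d+4)$ and $\tau=B^{d+3}$. For $\nu\ge0$ define
$$\eta_0=\mu^{3/4},\quad\eta_{\nu+1}=\eta_\nu^{5/4},\quad s_\nu=1+2^{-\nu},\quad\rho_\nu=\eta_\nu^{1/(2q)},\quad N_\nu=\eta_\nu^{-1/(16q^2\tau)}.$$
Let $G_0$ be a closed real cube centered at $\Omega_*$, inside the ball with half the radius of $\mathcal O$. Its size will be fixed in Section 4, and no constant before that point depends on it. Let $(w_0,\Phi_0,H_0)$ be the triple of Proposition 2.3. Once $H_\nu$ is constructed, define the compact set
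$$G_{\nu+1}=\{\Omega\in G_\nu:\ \text{for }H_\nu,\text{ every pair of length}\le N_\nu\text{ has gap}\ge N_\nu^{-\tau}\}.\tag{3.2}$$
Let $\mathcal O_\nu$ be the complex $\rho_\nu$-neighborhood of $G_\nu$.

**Lemma 3.1.** *There are admissible triples $(w_\nu,\Phi_\nu,H_\nu)$ on $\mathcal O_\nu$ such that*
$$\|F(w_\nu)\|_{s_\nu}\le\eta_\nu^2,\qquad\|F'(w_\nu)\Phi_\nu-\Phi_\nu H_\nu\|_{s_\nu}\le\eta_\nu.\tag{3.3}$$
*On $\mathcal O_{\nu+1}$ they satisfy*
$$\|w_{\nu+1}-w_\nu\|_{s_\nu}\le\eta_\nu^{7/4},\quad\|\Phi_\nu^{-1}\Phi_{\nu+1}-I\|_{s_\nu}\le\eta_\nu^{3/4},\quad\|H_{\nu+1}-H_\nu\|_{s_\nu}\le C\eta_\nu.\tag{3.4}$$

*Proof.* Proposition 2.3 gives (3.3) for $\nu=0$. Suppose that step $\nu$ has been reached. Drop the index and put $\mathcal R=F'(w)\Phi-\Phi H$. By the earlier instances of (3.4), $w$, $\Phi^{\pm1}$ and the $K_\alpha$ are bounded uniformly in $\nu$.

For pairs of length at most $N$, (3.1) and (3.2) give
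$$\|L_{\alpha\beta}^{-1}\|\le CN^{q\tau}\ll\eta^{-1/4}\tag{3.5}$$
on $G_{\nu+1}$. By Cauchy's estimate, moving $\Omega$ a distance $\rho_{\nu+1}$ from this set changes $L_{\alpha\beta}$ by at most $C(N+\rho_\nu^{-1})\rho_{\nu+1}\le CN^{-2q\tau}$. So (3.5) holds on $\mathcal O_{\nu+1}$.

Let $\Gamma$ truncate vectors to $|n|\le N/2$ and matrices to $|n-n'|\le N/2$. Then
$$\|(I-\Gamma)\,\cdot\,\|_{s_{\nu+1}}\le e^{-2^{-\nu-2}N}\|\cdot\|_{s_\nu}\le\eta\|\cdot\|_{s_\nu}.\tag{3.6}$$

*Correcting $w$.* Solve
$$Hg=-\Gamma\Phi^{-1}F(w)$$
block by block, taking $g$ to be zero on each block where the right side is zero. On the blocks $\alpha\ne0$, use (3.5) for $(\alpha,\varnothing)$. On $V_0$ the right side is odd, and $H=M_{\mathcal S}+O(\eta_0)$ is boundedly invertible from even to odd vectors; take the even solution. By (2.6), $\|g\|_s\le CN^{q\tau}\eta^2$.

Put $w_+=w+\Phi g$. Then
$$F(w_+)=\Phi(I-\Gamma)\Phi^{-1}F(w)+\mathcal Rg+O(\|g\|_s^2).$$
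By (3.6), its $s_{\nu+1}$-norm is at most $C\eta^{11/4}\le\eta_{\nu+1}^2$.

*Correcting $\Phi$ and $H$.* Write $F'(w_+)\Phi=\Phi(H+Q)$, so that $\|Q\|_s\le C\eta$. Put $Z=\sum_\alpha\Pi_\alpha(\Gamma Q)\Pi_\alpha$. Solve
$$[H,Y]=Z-\Gamma Q$$
block by block, again with zero blocks wherever the right side has them. Only pairs of length at most $N$ occur, so $\|Y\|_s\le\eta^{3/4}$.

With $\Phi_+=\Phi(I+Y)$ and $H_+=H+Z$, we get
$$F'(w_+)\Phi_+-\Phi_+H_+=\Phi\big((I-\Gamma)Q+QY-YZ\big).$$
Its $s_{\nu+1}$-norm is at most $C\eta^{7/4}\le\eta_{\nu+1}$.

The prescriptions for $g$ and $Y$ determine them uniquely, and are invariant under reflection and complex conjugation. Hence the new triple is admissible. $\square$

On $G_\infty=\bigcap G_\nu$, the $w_\nu$ converge to a real even vector $w$ with
$$F(w)=0,\qquad\|w-w_a\|_1\le C\mu+\sum_\nu\eta_\nu^{7/4}\le C\mu.\tag{3.7}$$

## 4. Proof of Theorem 1

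It remains to show that (3.2) removes little. Fix $\nu$ and write $N,\eta,w,\Phi,H$ for the objects of that step. We begin with a single pair, for which the classical sublevel set argument suffices.

**Lemma 4.1.** *There is a constant $m_1\ge1$ such that, for every pair of length at least $m_1$ and every $\gamma\in(0,1]$,*
$$\operatorname{meas}\{\Omega\in G_\nu:\ \mathrm{gap}\le\gamma\}\le C\gamma^{1/q}.$$

*Proof.* We first extend the $K_\alpha$ from $G_\nu$ to $G_0$. For $i<\nu$, multiply $H_{i+1}-H_i$ by a smooth cutoff that equals $1$ on $G_{i+1}$, is supported within $\rho_{i+1}/2$ of it, and has $l$-th derivatives $O(\rho_{i+1}^{-l})$. By Cauchy's estimate, each block of the product has $C^q$ norm at most $C\eta_i\rho_{i+1}^{-q}=C\eta_i^{3/8}$. Adding these products to $H_0$ gives extensions of the $K_\alpha$ that are uniformly bounded in $C^q(G_0)$.

Let $m=n_\alpha-n_\beta$, and choose $k$ with $|m_k|\ge|m|/b$. Freeze the other coordinates of $\Omega$, and replace $\Omega_k$ by the variable $y=D(n_\alpha)-D(n_\beta)$, which is affine in $\Omega_k$ with slope $-m_k$. Put
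$$\Delta(y)=\operatorname{Re}\det(y+K_{\alpha\beta}),$$
and let $q'\le q$ be the size of this determinant. If the gap is at most $\gamma$, then $|y|\le C$ and $|\Delta(y)|\le C\gamma$.

The $y$-derivatives of $K_{\alpha\beta}$ of orders $1,\dots,q$ are $O(1/|m|)$. So on $|y|\le C$,
$$\Delta^{(q')}/q'!=1+O(1/|m|)\ge\tfrac12$$
once $|m|$ is large. Suppose that $\{|y|\le C,\ |\Delta|\le C\gamma\}$ has measure $\ell>0$. It then contains $q'+1$ points at mutual distances at least $\ell/(2q')$. The divided difference of $\Delta$ at these points is at least $1/2$ and at most $C\gamma\ell^{-q'}$. Thus $\ell\le C\gamma^{1/q}$, and Fubini's theorem finishes the proof. $\square$

Next we sort the sites by how $E$ behaves around them. Put $R_i=N^{B^i}$, so that $R_0=N$ and $R_{d+3}=N^\tau$.

**Lemma 4.2.** *There are sets $\Lambda_0,\dots,\Lambda_{d+2}\subset\Lambda$, independent of $\Omega$, with $\#\Lambda_i\le CR_i^{(b+1)(d+2)}$ and the following property. For every $x\in\Lambda$ there are $i$ and $x'\in\Lambda_i$ with $\sigma(x')=\sigma(x)$ such that, whenever $|m|\le2N$ and $x+m\in\Lambda$, the numbers*
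$$E(x+m)-E(x)\quad\text{and}\quad E(x'+m)-E(x')\tag{4.1}$$
*are either equal or both larger than $R_{i+1}$ in absolute value.*

*Proof.* Expanding the square gives $E(x+m)-E(x)=\ell_m(1,Jx,|Jx|^2)$, where $\ell_m$ is a linear form on $\mathbb R^{d+2}$ depending only on $m$ and $\sigma(x)$. Let $W_i$ be the span of those $\ell_m$, with $m$ as in the statement, for which $|E(x+m)-E(x)|\le R_i$. These spaces increase, so $W_i=W_{i+1}$ for some $i\le d+2$. Choose a basis of $W_i$ among the forms that define it.

The *type* of $x$ records $i$, $\sigma(x)$, the vectors $m$ of this basis, and the corresponding integers $E(x+m)-E(x)$. For given $i$ there are at most $C(N^bR_i)^{d+2}$ types. Let $\Lambda_i$ contain one site of each type that occurs.

Two sites of the same type have the same space $W_i=W_{i+1}$. If $\ell_m$ lies in it, the numbers (4.1) agree by linearity. If not, both exceed $R_{i+1}$ in absolute value. $\square$

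The following lemma is the main point of the proof.

**Lemma 4.3.** *Let $\Omega\in G_\nu$, and let $(\alpha,\beta)$ be a pair of labels of length at most $N$ and gap less than $N^{-\tau}$. Apply Lemma 4.2 to $x=n_\alpha$, and put $t=x'-x$ and $R=R_{i+1}$. Then there are labels $\alpha',\beta'$ such that*
$$|n_{\alpha'}-n_\alpha-t|\le C_0,\qquad|n_{\beta'}-n_\beta-t|\le C_0,$$
*where $C_0$ is a constant, and, at the same $\Omega$,*
$$\operatorname{dist}(\operatorname{spec}H_{\alpha'},\operatorname{spec}H_{\beta'})\le CR^{-1/q}.$$

*Proof.* Choose $\lambda\in\operatorname{spec}H_\alpha$ within $N^{-\tau}$ of $\operatorname{spec}H_\beta$, and set $\lambda'=\lambda+D(x')-D(x)$. We will find $\beta'$ with $\operatorname{dist}(\lambda',\operatorname{spec}H_{\beta'})\le CR^{-1/q}$. The same argument, with the same $x,\lambda,\lambda'$, gives $\alpha'$.

Errors are measured in $\|\cdot\|$. Note that $N^{-\tau}$, $\eta$ and $e^{-N}$ are all at most $1/R$. Say that $\psi$ is *concentrated at $y$* if
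$$\|\psi\|\ge1/C,\qquad\sum_n|\psi(n)|e^{|n-y|}\le C.$$
The matrices $\Phi^{\pm1}$ preserve this property, with a new constant.

*Undoing the conjugation.* Let $\varphi\in V_\beta$ be a unit eigenvector of $H_\beta$ whose eigenvalue is nearest to $\lambda$. Then $\psi=\Phi\varphi$ is concentrated at $n_\beta$. With $A=A(w)$, (3.3) gives
$$(D-\lambda)\psi=-A\psi+O(1/R).\tag{4.2}$$
In particular $\|(D-\lambda)\psi\|\le C$.

*Translating.* For $|m|\le2N$ with $x+m\in\Lambda$, we have
$$D(x+m)-\lambda=\frac{E(x+m)-E(x)}\mu+z_m,\qquad D(x'+m)-\lambda'=\frac{E(x'+m)-E(x')}\mu+z_m,$$
with the same $z_m=D(x)-\lambda-m\cdot\Omega=O(N)$. Since $R\ge N$ and $\mu$ is small, Lemma 4.2 shows that these two numbers are either equal or both of modulus at least $R$. Define
$$\psi'(x'+m)=\begin{cases}\psi(x+m)&\text{if they are equal},\\[4pt] \dfrac{D(x+m)-\lambda}{D(x'+m)-\lambda'}\,\psi(x+m)&\text{otherwise},\end{cases}$$
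and set $\psi'(x'+m)=0$ for $|m|>2N$.

Write $\psi_t=\psi(\cdot-t)$. On the sites of the second kind, both $\psi'$ and $\psi_t$ have norm at most $\|(D-\lambda)\psi\|/R$. Since $|n_\beta-x|\le N$, both $\psi$ and $A\psi$ are $O(e^{-N})$ outside the ball $|n-x|\le2N$. Hence
$$\psi'=\psi_t+O(1/R).$$
Let $\chi$ be the indicator of that ball. By construction $(D-\lambda')\psi'=(\chi(D-\lambda)\psi)_t$. Since $A$ commutes with translation by $t$, (4.2) yields
$$(D-\lambda')\psi'=-A\psi_t+O(1/R)=-A\psi'+O(1/R).$$
Thus $(F'(w)-\lambda')\psi'=O(1/R)$.

*Conjugating again.* Put $\varphi'=\Phi^{-1}\psi'$. By (3.3), $(H-\lambda')\varphi'=O(1/R)$. Moreover $\varphi'$ is within $O(1/R)$ of $\Phi^{-1}\psi_t$, which is concentrated at $n_\beta+t$. So among the boundedly many labels with $|n_{\beta'}-n_\beta-t|\le C_0$, for a large enough constant $C_0$, one satisfies $\|\Pi_{\beta'}\varphi'\|\ge1/C$. As $H$ is block diagonal,
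$$\|(H_{\beta'}-\lambda')\Pi_{\beta'}\varphi'\|\le C/R .$$
Now (3.1) gives $\operatorname{dist}(\lambda',\operatorname{spec}H_{\beta'})\le CR^{-1/q}$. $\square$

**Proposition 4.4.** *If the cube $G_0$ is small enough, independently of $\mu$, then $\operatorname{meas}(G_0\setminus G_\infty)\to0$ as $\mu\to0$.*

*Proof.* Put $m_0=m_1+2C_0$. We divide the pairs in (3.2) into three classes.

*Pairs of length at most $m_0$.* For $\nu=0$ and $\Omega=\Omega_*$, the gap of such a pair is
$$|(\theta-\theta')/\mu+\lambda-\lambda'|,\qquad(\theta,\lambda)\ne(\theta',\lambda'),$$
where $\varnothing$ counts as $(0,0)$. The differences $\lambda-\lambda'$ range over a finite set, and $\theta-\theta'$ is an integer. So these gaps exceed a constant $2c>0$ for small $\mu$.

At any step and any $\Omega\in G_\nu$, each $K_\alpha$ differs from its initial value at $\Omega_*$ by $O(\operatorname{diam}G_0+\eta_0)$. The scalar $D(n_\alpha)-D(n_\beta)$ moves by $O(m_0\operatorname{diam}G_0)$. The spectrum is uniformly continuous on bounded sets of matrices of bounded size. We can therefore fix $G_0$ so small that these gaps always exceed $c$. Such pairs remove nothing.

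*Longer pairs $(\alpha,\varnothing)$.* There are $O(N^b)$ of them. By Lemma 4.1 they remove measure at most $CN^{b-\tau/q}\le C/N$.

*Longer pairs of labels.* Suppose that one of them violates (3.2) at $\Omega$. Lemma 4.3 gives an index $i$ and a pair $(\alpha',\beta')$ of length at least $m_1$ and gap at most $CR_{i+1}^{-1/q}$. Both $n_{\alpha'}$ and $n_{\beta'}$ lie within $2N$ of one point of $\Lambda_i$. So this pair belongs to a list of at most $CN^{2b}\#\Lambda_i$ pairs, and the list does not depend on $\Omega$. By Lemma 4.1 and the choice of $B$, the measure removed is at most
$$C\sum_{i=0}^{d+2}N^{2b}R_i^{(b+1)(d+2)}R_i^{-B/q^2}\le C/N .$$

Altogether, $\operatorname{meas}(G_0\setminus G_\infty)\le C\sum_\nu N_\nu^{-1}$, which tends to $0$ with $\mu$. $\square$

*Proof of Theorem 1.* Choose a compact set $\mathcal K\subset(0,1)^b$ of measure greater than $1-\epsilon/3$ on which Lemma 2.2 holds. By Proposition 4.4, each $a_*\in\mathcal K$ has a neighborhood, independent of $\mu$, in which (3.7) holds outside a set whose measure tends to $0$ with $\mu$. Finitely many of these neighborhoods cover $\mathcal K$. So for small $\delta$, (3.7) holds with one constant $C_\epsilon$ on a set of amplitudes of measure greater than $1-2\epsilon/3$.

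Discard the points with a rational coordinate, and those for which $\omega^{(0)}+\mu\Omega(a)$ is rationally dependent. Both sets are null, the second by Lemma 2.2(a). What remains is totally disconnected and contains a perfect compact set of measure at least $1-\epsilon$. Let $\mathcal G$ be this Cantor set dilated by $\delta$.

Since $\hat u=\delta w$ and $\mu\Omega(a)=\Omega(\delta a)$, (3.7) gives the required solution, with remainder at most $C_\epsilon\delta\mu=C_\epsilon\delta^{2p+1}$. $\square$

## 5. Affinely independent wave vectors

By Remark 1, the second condition of [W1], read literally, forces the $j_k$ to be affinely independent. In that case Lemma 2.2 alone suffices, because there are no small divisors. You and Yuan [YY] exploit the same fact for linearly independent wave vectors in a quasi-linear equation.

Indeed, $(\sigma,J)$ is then injective, so $|E(n)|\ge c|n|^2$ for large $n\in\Lambda$. Thus $\mathcal C$ is finite, and $n\cdot\Omega/E(n)$ is bounded off $\mathcal C$. For $n\notin\mathcal C$, multiply the $n$-th equation of (2.1) by $\mu/E(n)$. The resulting system is analytic in $(w,a,\mu)$, including at $\mu=0$, on the space of even vectors with norm $\|\cdot\|_1$.

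At $\mu=0$ it has the solution $w_a$. Its derivative in $w$ there is block triangular, with diagonal blocks the identity off $\mathcal C$ and $M$ on $\mathcal C$. By Lemma 2.2, for almost every $a$ the latter is a bijection from even to odd vectors. The implicit function theorem gives (3.7) on a full neighborhood of each such $a$, and the covering argument of Section 4 concludes.
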